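# Linear representations of random groups: exponential degree and the optimal number of relators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Lubotzky proved that, for fixed $k$, every degree $k$ representation of a random group of positive density, over any field, has image of order at most 2. Their proof uses $(3l)^{7m^2k^4}$ relators, where $m$ is the number of generators and $l$ is the relator length. We show that $200mk^2$ relators suffice, uniformly in $k$ and $l$, up to a failure probability exponentially small in the number of relators. At positive density the degree may therefore be exponential in $l$. For fixed $k$ we find the exact thresholds: $m$ relators make all images finite, and $m+1$ relators make their orders bounded in probability. The results are unconditional and hold over all fields simultaneously.

## 1. Introduction

Fix $m\ge2$ and let $F$ be the free group on $x_1,\dots,x_m$. Let $R=\{w_1,\dots,w_u\}$ consist of independent uniform reduced words of length $l$, and put $\Gamma=F/\langle\langle R\rangle\rangle$. Gromov's model at density $d$ is the case $u=\lfloor(2m(2m-1)^{l-1})^d\rfloor$. "A.a.s." means with probability tending to 1 as $l\to\infty$. Define
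$$\omega_k(\Gamma)=\sup\{|\rho(\Gamma)| : K\text{ a field},\ \rho:\Gamma\to \mathrm{GL}_k(K)\}.$$

### Previous results

Kozma and Lubotzky [KL] proved that for fixed $k$, a.a.s. $\omega_k(\Gamma)\le2$ if $u\ge(3l)^{7m^2k^4}$. This covers every density $d>0$. For one prescribed field they need $u\ge15m^3k^4\log l$. Read formally with $k$ growing, these bounds reach $k$ of order $(l/\log l)^{1/4}$ for all fields, and about $(2m-1)^{dl/4}$ for one field. I know of no later improvement of their statement for all fields. Some restriction on $k$ is necessary, since for $d<1/6$ the group is a.a.s. linear, by Agol [A] and Ollivier–Wise [OW].

For fixed $u$, Becker, Breuillard and Varjú have announced a determination of the dimension and number of components of the variety of Zariski dense representations in a complex semisimple group; see [BG]. Their result assumes the generalized Riemann hypothesis (GRH). Wilkes [Wi] studied infinite virtually abelian quotients for fixed $u$.

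### New results

**Theorem 1.** There are $C$ and $l_0$, depending only on $m$, such that for all $l\ge l_0$, $k\ge1$ and $u\ge200mk^2$,
$$\mathbb P(\omega_k(\Gamma)>2)\le C(3/5)^u.$$
In particular, at any density $d>0$, a.a.s. every representation of $\Gamma$ over every field, of degree
$$k\le \frac{(2m-1)^{dl/2}}{15\sqrt m},$$
has image of order at most 2.

**Theorem 2.** Fix $k$ and $u$.

(a) If $u\ge m$, then a.a.s. every degree $k$ representation of $\Gamma$ over every field has finite image.

(b) If $u\ge m+1$, then $\displaystyle\lim_{Q\to\infty}\limsup_{l\to\infty}\mathbb P(\omega_k(\Gamma)>Q)=0$.

(c) With $C$ depending only on $m$, and not on $k$,
$$2^{-u}\le\limsup_{l\to\infty}\mathbb P(\omega_k(\Gamma)>2)\le C\,2^{-u}.$$

Statement (a) fails for $u<m$ and statement (b) fails for $u\le m$, already for $k=1$.

For large $l$, the group $\Gamma$ maps onto $\mathbb Z/3$ with probability at least $4^{-u}$, by (2) below. So for fixed $k$, **the Kozma–Lubotzky conclusion holds a.a.s. if and only if $u\to\infty$**, however slowly.

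We do not claim that the exponent $d/2$ is optimal. Nor do we recover the finer information that Becker, Breuillard and Varjú obtain under GRH.

### Methods

Theorem 1 combines the zero-pattern argument of Rónyai, Babai and Ganapathy [RBG], in a form valid over all fields as in Nelson [N], with the double sampling of Vapnik–Chervonenkis and Haussler–Welzl [HW].

The main step in Theorem 2 is Proposition 7. It adapts the degree reduction idea of Guth and Katz [GK] to polynomials over $\mathbb Z$, using Siegel's pigeonhole argument. This treats all characteristics at once and needs no form of Chebotarev's theorem.

We use three standard consequences of the classification of finite simple groups:

- There are at most two simple groups of each order.
- There are $O(x^{1/2})$ nonabelian simple groups of order at most $x$.
- A nonabelian simple group $T$ has $|\mathrm{Out}\,T|=O(\log|T|)$.

Other external results are stated where they are used. In Sections 2 and 3, constants $c,C>0$ depend only on $m$. Later they may depend on any fixed data, but never on $l$ or on the field.

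## 2. Random reduced words

Let $S=\{x_i^{\pm1}\}$ and $q=2m-1$. Let $B_r$ be the ball of radius $r$ in $F$, and let $\mu_l$ be the uniform measure on reduced words of length $l$. If a $\mu_l$-random word is cut into consecutive blocks of lengths $l_1,\dots,l_j$, then counting words gives
$$\text{joint law of the blocks}\ \le\ 2^{j-1}\mu_{l_1}\times\dots\times\mu_{l_j}.\tag{1}$$

For an $F$-set $X$, let $P=\frac1{2m}\sum_{s\in S}s$, acting on $\ell^2(X)$. Put $\sigma=2\sqrt q/(q+1)<1$.

**Lemma 1.** For all $x,y\in X$,
$$\mu_l\{w:wx=y\}\le\sup_{z\in X}P^{2\lfloor l/2\rfloor}(z,z)+\sigma^l.$$

*Proof.* Averaging over $\mu_l$ is the operator $\phi_l(P)$, where $\phi_0=1$, $\phi_1=t$ and $q\phi_{j+1}=(q+1)t\phi_j-\phi_{j-1}$. For $\sigma\le t\le1$, induction gives $q^{-1/2}\phi_{j-1}\le\phi_j\le t\phi_{j-1}$. Hence $0<\phi_l(t)\le t^l$ there. Also
$$\phi_l(\sigma\cos\theta)=q^{-l/2}\Big(\cos l\theta+\frac{q-1}{q+1}\cos\theta\,\frac{\sin l\theta}{\sin\theta}\Big),$$
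which has absolute value at most $\phi_l(\sigma)$. By parity, $|\phi_l(t)|\le t^{2\lfloor l/2\rfloor}+\sigma^l$ on $[-1,1]$. Apply the spectral theorem and Cauchy–Schwarz. ∎

In particular $\phi_l(t)\to0$ for $|t|<1$, while $\phi_l(\pm1)=(\pm1)^l$. So for a fixed subgroup $H$ of finite index $j$,
$$\mu_l(H)=\frac{1+\epsilon(-1)^l}{j}+o(1).\tag{2}$$
Here $\epsilon=1$ if the Schreier graph is bipartite, which forces $j$ to be even, and $\epsilon=0$ otherwise. For $j\ge3$ it follows that $\limsup\mu_l(H)\le\min(1/2,2/j)$.

The next proof is the standard spectral profile argument; see [GMT].

**Lemma 2.** Let $M\ge1$ and $0<\eta\le1$. Suppose that every $Y\subset X$ with $0<|Y|\le M$ satisfies $|sY\setminus Y|\ge\eta|Y|$ for some $s\in S$. Then for all $x,y\in X$,
$$\mu_l\{w:wx=y\}\le4/M+Ce^{-c\eta^2l}.$$

*Proof.* Put $L=(1+P)/2$ and $\mathcal E(f)=\langle(1-L)f,f\rangle$. For a probability vector $f$, the function $\psi=(f-1/M)_+$ has support of size at most $M$. Cheeger's inequality gives
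$$\mathcal E(f)\ge\mathcal E(\psi)\ge c\eta^2\|\psi\|_2^2\ge c\eta^2(\|f\|_2^2-2/M).$$
Since $\|Lf\|_2^2\le\|f\|_2^2-\mathcal E(f)$, iteration yields $L^{2t}(z,z)\le2/M+e^{-c\eta^2t}$.

The numbers $P^{2j}(z,z)$ are nonincreasing in $j$. So the binomial expansion of $L^{2t}$ gives $P^{2t}(z,z)\le2L^{2t}(z,z)$. Now use Lemma 1. ∎

## 3. Proof of Theorem 1

Let $\mathcal O=\mathbb Z[X_1,\dots,X_n]$. A *point* is an $n$-tuple of elements of some field. Different points may lie in different fields. The *norm* of a polynomial is the sum of the absolute values of its coefficients.

**Lemma 3.** Let $f_1,\dots,f_t\in\mathcal O$ and let $z_1,\dots,z_t$ be points. Suppose that $f_i(z_i)\ne0$ for all $i$, and $f_i(z_j)=0$ for $j<i$. Then the $2^t$ subset sums of the $f_i$ are distinct modulo any ideal that vanishes at all the $z_j$.

*Proof.* A difference of two subset sums has the form $\sum\epsilon_if_i$ with $\epsilon_i\in\{0,\pm1\}$. Evaluate it at $z_j$, where $j$ is the least index with $\epsilon_j\neq0$. ∎

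Take $n=2mk^2$. Identify $\rho:F\to\mathrm{GL}_k(K)$ with the point listing the entries of $\rho(s)$ for $s\in S$. Given words $v_1,\dots,v_N$, the *pattern* of $\rho$ is the set $\{i:\rho(v_i)=1\}$.

**Lemma 4.** For $N\ge n$ words of length $l$, the number of patterns, over all fields together, is at most $(6Nl/n)^{4n}$.

*Proof.* List the patterns in order of nonincreasing size, with witnesses $z_1,\dots,z_t$. Each entry of $\rho(v_a)-I$ is an integer polynomial in the coordinates, of degree at most $l$ and norm at most $2^{kl}$.

For every $a$ outside the $i$th pattern, choose such an entry that is nonzero at $z_i$. Let $f_i$ be the product of these entries. If $j<i$, the $j$th pattern is not contained in the $i$th, so $f_i(z_j)=0$.

The subset sums of the $f_i$ involve at most $B=\binom{Nl+n}{n}$ monomials. Their coefficients have absolute value at most $t2^{Nkl}$. By Lemma 3, $2^t\le(3t\,2^{Nkl})^B$. Since $\log_2t\le2\sqrt t$, this gives $t\le B^2(Nkl+4)^2$.

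Put $x=Nl/n\ge1$. Then $B\le(6x)^n$ and $Nkl+4\le n^2x\le(6x)^n$. ∎

**Large images.** Put $b=\lfloor l^{1/5}\rfloor$. Suppose $|\rho(F)|>l^{1/4}$. Lemma 2 applies to $X=\rho(F)$ with $M=l^{1/4}$ and $\eta=1/M$. It gives $\mu_l(\ker\rho)\le1/b$ for $l\ge l_0$.

Let $\mathcal L$ be the event that some such $\rho$ of degree $k$ kills $R$. On $\mathcal L$, choose one, depending only on $w_1,\dots,w_u$. Draw further independent words $w_{u+1},\dots,w_{bu}$. By Markov's inequality, with conditional probability at least $1/2$, $\rho$ kills at most $2u$ of them. In that case some pattern of size at most $3u$ contains $\{1,\dots,u\}$.

The $bu$ words are exchangeable. A fixed set of at most $3u$ indices contains a uniformly random $u$-subset with probability at most $(3/b)^u$. By Lemma 4, with $y=u/n\ge100$,
$$\mathbb P(\mathcal L)\le2(6bly)^{4u/y}(3/b)^u\le2\,\big(3e^2\,l^{0.08}/b\big)^u\le l^{-u/10}.$$
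Here we used $6bl\le l^2$ and $y^{4/y}\le e^2$, and enlarged $l_0$.

**Small images.** Let $\mathcal H$ be the family of subgroups $H\le F$ of finite index at least 3 that are normal, with simple quotient, in a subgroup of index at most 2 in $F$. Every normal subgroup of finite index greater than 2 lies in a member of $\mathcal H$. To see this, use the first two steps of a composition series of the quotient.

A subgroup of index 2 in $F$ has rank $2m-1$. So the number of members of $\mathcal H$ of index $j$ is at most
$$2j^m+2^{m+1}(j/2)^{2m-1}\le j^{2m}.$$

For $3\le j\le l^{1/4}$, Lemma 2 with $M=j-1$ and $\eta=1/j$ gives $\mu_l(H)\le7/j$. Apply (2) to the finitely many $H$ of index at most 14. For $l\ge l_0$ we obtain $\mu_l(H)\le\min(3/5,7/j)$ throughout this range.

Hence, for $u\ge2m+2$, the probability that $\Gamma$ has a quotient of order in $[3,l^{1/4}]$ is at most
$$\sum_{j\ge3}j^{2m}\min(3/5,7/j)^u\le(3/5)^{u-2m-2}\sum_{j\ge3}j^{2m}(7/j)^{2m+2}\le C(3/5)^u.\tag{3}$$
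Together with the bound on $\mathbb P(\mathcal L)$, this proves Theorem 1. ∎

## 4. Escape from subvarieties

From now on fields are algebraically closed, which loses no generality. We take $l$ large and put
$$r=\lfloor l^{1/10}\rfloor.$$
The exponents $\alpha,\beta,\gamma$ below are positive integers.

The degree of a closed subset of $K^n$ is the sum of the degrees of its irreducible components. We use three standard forms of Bézout's inequality; see [H].

- $\deg(V\cap W)\le\deg V\deg W$.
- A closed set of degree at most $\delta$ is cut out by polynomials of degree at most $\delta$.
- Any family of polynomials of degree at most $\delta$ cuts out a set of degree at most $\delta^n$.

Let $\mathbf A\le\mathrm{SL}_\nu(K)$ be a closed subgroup of dimension $g\ge1$, possibly disconnected. Call a homomorphism $z:F\to\mathbf A$ **$Q$-generic** if
$$\mu_j\{w:z(w)\in V\}\le1/Q$$
for every $j\ge\sqrt l$ and every closed $V\subset\mathbf A$ with $\dim V<g$ and $\deg V\le Q$. This property is invariant under conjugation in $\mathbf A$, and it becomes stronger as $Q$ grows.

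Genericity gives a Schwartz–Zippel bound. Let $y=(y_1,\dots,y_g)$ be polynomial functions of degree at most $\delta$ that are algebraically independent on every component of $\mathbf A$. Let $\Phi\ne0$ be a polynomial in $ug$ variables with $\delta\deg\Phi\deg\mathbf A\le Q$. If $z$ is $Q$-generic, the $c_i\in F$ are fixed, and the $b_i\sim\mu_j$ are independent with $j\ge\sqrt l$, then
$$\mathbb P\big[\Phi\big(y(z(c_1b_1)),\dots,y(z(c_ub_u))\big)=0\big]\le u/Q.\tag{4}$$
To prove this, expose the $b_i$ one at a time. At each step apply the definition to a translate of the zero set of a nonzero coefficient with respect to the remaining variables.

Becker and Breuillard [BB] prove uniform exponential anti-concentration for random walks on semisimple groups. We need only a polynomial rate, but also for finite and solvable images.

**Lemma 5.** For all $\nu,\alpha$ there is $\beta$ such that the following holds for large $l$. Suppose that $\deg\mathbf A\le l^\alpha$ and that $z:F\to\mathbf A$ satisfies:

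$(*_\beta)$ For every connected closed subgroup $H\le\mathbf A$ normalized by $z(F)$, with $\dim H<g$ and $\deg H\le l^\beta$, the set $z(B_r)$ meets more than $l^\beta$ cosets of $H$.

Then $z$ is $l^\alpha$-generic.

*Proof.* **Step 1: orbits of subvarieties.** Fix $\gamma\ge\alpha$. Let $V\subset\mathbf A$ be irreducible with $\dim V<g$ and $\deg V\le l^\gamma$. Let $X=\{z(v)V:v\in F\}$. We claim that if $\beta$ is large in terms of $\gamma$ and $\nu$, then
$$\mu_j\{w:wx=x'\}\le l^{-\gamma}\qquad(x,x'\in X,\ j\ge l^{1/3}).\tag{5}$$

It suffices to verify the hypothesis of Lemma 2 with $M=5l^\gamma$ and $\eta=l^{-1/8}$. Suppose it fails for a set $Y$. Then $|vY\setminus Y|\le l^{-1/40}|Y|$ for all $v\in B_r$.

For a nonempty tuple $\mathbf y$ in $X$, its pointwise stabilizer in $\mathbf A$ has dimension at most $\dim V$. The stabilizer is cut out by polynomials of degree at most $l^\gamma$, so its degree is at most $\Delta=l^{\gamma\nu^2}$. Let $H(\mathbf y)$ be its identity component.

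For uniform $\mathbf y\in Y^b$, the expectation of $\dim H(\mathbf y)$ lies in $[0,g]$ and is nonincreasing in $b$. So for some $b\le2^{8g}$ it drops by at most $1/8$ between $b$ and $2b$. For independent $\mathbf y,\mathbf y'\in Y^b$ we then have
$$H(\mathbf y)=H(\mathbf y,\mathbf y')=H(\mathbf y')$$
with probability at least $3/4$. Hence there is a subgroup $H$ for which $\Omega=\{\mathbf y\in Y^b:H(\mathbf y)=H\}$ has at least $\frac34|Y|^b$ elements.

Since $Y^b$ is almost invariant under $B_r$, each $v\in B_r$ maps some element of $\Omega$ into $\Omega$. Thus $z(v)$ normalizes $H$, and therefore so does $z(F)$.

The elements of $\mathbf A$ taking one given element of $\Omega$ to another lie in at most $\Delta$ cosets of $H$. So $z(B_r)$ meets at most $M^{2b}\Delta$ cosets of $H$. For large $\beta$ this contradicts $(*_\beta)$, which proves (5).

**Step 2: induction on dimension.** We prove the following for $-1\le e<g$. For every $\gamma$, if $\beta$ is large enough, then $\mu_j\{w:z(w)\in V\}\le l^{-\gamma}$ whenever
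$$\dim V\le e,\qquad\deg V\le l^\gamma,\qquad j\ge2^{e+1}\lceil l^{1/3}\rceil.$$
The case $e=-1$ is trivial, and the case $e=g-1$ gives the lemma.

For the inductive step, it suffices to prove the bound $l^{-2\gamma}$ for irreducible $V$. Split $w=w'w''$ into halves. By (1), we may treat the halves as independent at the cost of a factor 2.

Put $\tau=l^{-2\gamma-1}$. Call a translate $V'\in X$ *heavy* if $\mathbb P(z(w'')\in V')\ge\tau$. Two distinct translates meet in a set of dimension less than $e$ and degree at most $l^{2\gamma}$. By induction, such an intersection has probability at most $\tau^2/4$. So there are fewer than $2/\tau$ heavy translates, since the union of $2/\tau$ of them would have probability at least $2-1/2$.

By (5), with a larger exponent, $z(w')^{-1}V$ equals any given translate with probability at most $\tau^2$. Therefore
$$\mu_j\{w:z(w)\in V\}\le2\big(\tau+(2/\tau)\tau^2\big)=6\tau\le l^{-2\gamma}.\qquad∎$$

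## 5. Generic homomorphisms do not kill the relators

### An elementary arithmetic Bézout inequality

Let $\mathcal P(D)\subset\mathcal O$ be the set of polynomials of degree at most $D$ and norm at most $2^D$. Then $\mathcal P(D)\mathcal P(D')\subset\mathcal P(D+D')$. A sum of $t$ elements of $\mathcal P(D)$ lies in $\mathcal P(D+\log_2t)$. For an ideal $I$ put
$$h_I(D)=\log_2|\mathcal P(D)\bmod I|.$$

For a prime ideal $\mathfrak p$, let $\dim\mathfrak p$ be the Krull dimension of $\mathcal O/\mathfrak p$. It equals the transcendence degree of the fraction field, plus 1 in characteristic zero. If $f\notin\mathfrak p$, every prime minimal over $\mathfrak p+(f)$ has dimension $\dim\mathfrak p-1$. Define
$$\kappa(\mathfrak p)=\sup_{D\ge1}h_{\mathfrak p}(D)/D^{\dim\mathfrak p}.$$

**Lemma 6.** The following hold with constants depending only on $n$.

(i) $h_{\mathfrak p}(D)\ge cD^{\dim\mathfrak p}$ for $D\ge1$.

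(ii) Let $\delta\ge1$ and $f\in\mathcal P(\delta)\setminus\mathfrak p$. Then there are at most $C\delta\kappa(\mathfrak p)$ primes minimal over $\mathfrak p+(f)$, and each has $\kappa\le C\delta\kappa(\mathfrak p)$.

(iii) $\kappa(\mathfrak p)<\infty$.

*Proof.* (i) We always have $h_{\mathfrak p}\ge1$, so we may assume $D$ is large. Choose a transcendence basis among the coordinates, and count polynomials of degree at most $D$ in it. Use coefficients in $\{0,1\}$ in positive characteristic, and integer coefficients in $[0,2^{D/2}]$ in characteristic zero.

(ii) Put $e=\dim\mathfrak p$. If $e=0$, there are no such primes. Otherwise let them be $\mathfrak q_1,\dots,\mathfrak q_a$, with intersection $I$.

Put $b=\lceil D/\delta\rceil$. Let $g_0,\dots,g_{b-1}$ range over representatives of $\mathcal P(D)$ modulo $I$. The sums $\sum_jg_jf^j$ lie in $\mathcal P(3D)$. They are distinct modulo $\mathfrak p$: in a difference, cancel the lowest power of $f$ in the domain $\mathcal O/\mathfrak p$, and then reduce modulo $I$. Hence
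$$h_I(D)\le h_{\mathfrak p}(3D)/b\le3^e\delta\kappa(\mathfrak p)D^{e-1}.$$
This bounds each $\kappa(\mathfrak q_i)$.

Next choose $p_i\in\bigcap_{j\ne i}\mathfrak q_j\setminus\mathfrak q_i$. Let $g_i$ range over representatives of $\mathcal P(D)$ modulo $\mathfrak q_i$. The sums $\sum_ip_ig_i$ are distinct modulo $I$, and they lie in $\mathcal P(2D)$ once $D$ is large enough. By (i), $acD^{e-1}\le h_I(2D)$, which bounds $a$.

(iii) For the zero ideal, $h_0(D)\le(D+2)^{n+1}$. Now apply (ii) along a saturated chain of primes from $0$ to $\mathfrak p$. ∎

### The main proposition

Let $\mathbf G$ be a split adjoint semisimple group over $\mathbb Z$, of dimension $g\ge1$. Let $\Theta$ be the automorphism group of its Dynkin diagram, and put $\mathbf A=\mathbf G\rtimes\Theta$. Then $\mathbf A(K)$ is the group of algebraic automorphisms of $\mathbf G_K$.

Fix a closed embedding $\mathbf A\le\mathrm{SL}_\nu$ over $\mathbb Z$. By Bézout's inequality, $\deg\mathbf A_K$ is bounded independently of $K$. Homomorphisms $F\to\mathbf A(K)$ are points with $n=2m\nu^2$ coordinates, as in Section 3.

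**Proposition 7.** Fix $u\ge m$. For every $\alpha$ there is $\beta$ such that, with probability $1-O(l^{-\alpha})$, no $l^\beta$-generic homomorphism $F\to\mathbf A(K)$, over any field $K$, kills $R$.

*Proof.* Put $U=ug$.

**Step 1: removing two dimensions.** Every automorphism of $\mathbf G_K$ preserves a Borel subgroup [St, Theorem 7.2]. By the Bruhat decomposition, every pair of Borel subgroups is conjugate to $(\mathbf B,\dot w\mathbf B\dot w^{-1})$. Here $\mathbf B$ is the standard Borel subgroup and $\dot w\in\mathbf G(\mathbb Z)$ represents an element of the Weyl group. So every homomorphism is conjugate to a point of one of the finitely many schemes
$$(\mathbf B\rtimes\Theta)\times\dot w(\mathbf B\rtimes\Theta)\dot w^{-1}\times\mathbf A^{m-2}.$$

Their fibres over $\mathbb Z$ have dimension at most $mg-2$. It therefore suffices to consider homomorphisms lying in the zero set $V(\mathfrak p)$ of one of finitely many fixed primes, each with
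$$\dim\mathfrak p\le mg-1\le U-1.$$

**Step 2: coordinates.** The projection $\mathbf G\rtimes\Theta\to\mathbf G$ is given by integer polynomials, and it is an isomorphism on each component. For each $K$, some $g$ of its coordinates are algebraically independent on every component of $\mathbf A_K$. There are finitely many choices of $g$ coordinates. Fix one choice $y=(y_1,\dots,y_g)$, and consider only the fields for which it works.

For a tuple $\mathbf v\in F^u$ of words of length at most $l$, let $Y_{\mathbf v}\in\mathcal P(Cl)^U$ be the list of polynomials expressing $y(z(v_1)),\dots,y(z(v_u))$ in the coordinates of $z$.

**Step 3: the inductive statement.** Cut each relator into $U+1$ blocks of length at least $\sqrt l$. Write
$$(w_1,\dots,w_u)=\mathbf b_U\cdots\mathbf b_0\quad\text{in }F^u.$$
By (1), we may assume that all blocks are independent. We prove the following for $-1\le e\le U-1$.

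> For every $\alpha$ there is $\beta$ with this property for large $l$. Suppose $\dim\mathfrak p\le e$ and $\kappa(\mathfrak p)\le l^\alpha$, and let $\mathbf c$ be any fixed value of $\mathbf b_U\cdots\mathbf b_{e+2}$. Then the probability that some $l^\beta$-generic $z\in V(\mathfrak p)$ kills $\mathbf c\,\mathbf b_{e+1}\cdots\mathbf b_0$ is at most $l^{-\alpha}$.

The case $e=-1$ is vacuous. The case $e=U-1$ proves the proposition, by Step 1 and Lemma 6(iii).

For the inductive step, write $\mathbf b=\mathbf b_{e+1}$, $\mathbf a=\mathbf b_e\cdots\mathbf b_0$ and $h=h_{\mathfrak p}$. Put
$$D=l^{3\alpha+U+1},\qquad D_1=C_1lD,\qquad t=D^Ul^{-\alpha-1},$$
where $C_1$ is a large constant.

**Step 4: an auxiliary polynomial.** Consider polynomials $f(X,Y)$ of degree at most $D$ in $U$ new variables $Y$. Let their coefficients range over representatives of $\mathcal P(D_1)$ modulo $\mathfrak p$. There are $2^{\binom{D+U}{U}h(D_1)}$ such polynomials, and each $f(X,Y_{\mathbf v})$ lies in $\mathcal P(2D_1)$. By Lemma 6(i) and the bound on $\kappa(\mathfrak p)$,
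$$\binom{D+U}{U}h(D_1)>t\,h(2D_1)$$
for large $l$.

Given at most $t$ tuples $\mathbf v_j$, the pigeonhole principle therefore provides a difference $f$ of two such polynomials with
$$f(X,Y_{\mathbf v_j})\in\mathfrak p\ \text{ for all }j,\qquad\text{some coefficient of }f\text{ is not in }\mathfrak p.\tag{6}$$

**Step 5: all solutions satisfy one more equation.** Let $\mathbf a_1,\dots,\mathbf a_t$ be independent copies of $\mathbf a$, independent of $\mathbf b$. For each $i$, choose $f_i$ satisfying (6) for $\mathbf a_1^{-1},\dots,\mathbf a_{i-1}^{-1}$, depending only on these tuples.

Call $i$ *exceptional* if some homomorphism $z_i\in V(\mathfrak p)$ kills $\mathbf c\mathbf b\mathbf a_i$ and satisfies $f_i(z_i,Y_{\mathbf{cb}}(z_i))\ne0$.

Suppose $j<i$ are both exceptional. Then $Y_{\mathbf{cb}}(z_j)=Y_{\mathbf a_j^{-1}}(z_j)$, so $f_i(z_j,Y_{\mathbf{cb}}(z_j))=0$. Thus Lemma 3 applies to the polynomials $f_i(X,Y_{\mathbf{cb}})$ with $i$ exceptional. Their subset sums lie in $\mathcal P(3D_1)$. So the number of exceptional indices is always at most
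$$h(3D_1)\le l^\alpha(3D_1)^{U-1}\le Cl^{-\alpha-1}t.$$

Hence some index $i$ is exceptional with probability at most $Cl^{-\alpha-1}$. The polynomial $f_i$ is independent of $(\mathbf b,\mathbf a_i)$, so we can fix a value $f$ of $f_i$ with the following property. With probability at least $1-Cl^{-\alpha-1}$ over $(\mathbf b,\mathbf a)$,
$$\text{every }z\in V(\mathfrak p)\text{ that kills }\mathbf{cba}\text{ satisfies }f(z,Y_{\mathbf{cb}}(z))=0.\tag{7}$$

**Step 6: the dimension drops.** Let $f_0\notin\mathfrak p$ be a coefficient of $f$. There are two cases.

- If $f_0$ vanishes at every $l^\beta$-generic point of $V(\mathfrak p)$, put $\varphi_{\mathbf b}=f_0$.
- Otherwise put $\varphi_{\mathbf b}=f(X,Y_{\mathbf{cb}})$. Apply (4) at one $l^\beta$-generic point of $V(\mathfrak p)$ where $f_0\ne0$. For $\beta$ large, it shows that $\varphi_{\mathbf b}\notin\mathfrak p$ with probability at least $1-ul^{-\beta}$.

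In both cases $\varphi_{\mathbf b}\in\mathcal P(3D_1)$ depends only on $\mathbf b$. Outside an event of probability $O(l^{-\alpha-1})$, it is not in $\mathfrak p$ and it vanishes at every $l^\beta$-generic solution in $V(\mathfrak p)$; in the second case this uses (7).

Condition on a value of $\mathbf b$ with $\varphi_{\mathbf b}\notin\mathfrak p$. By Lemma 6(ii), there are at most $l^{\alpha'}$ primes minimal over $\mathfrak p+(\varphi_{\mathbf b})$. Each has dimension at most $e-1$ and $\kappa\le l^{\alpha'}$. Here $\alpha'$ depends on $\alpha$ but not on $\beta$.

Apply the induction hypothesis to each of these primes, with prefix $\mathbf{cb}$ and exponent $\alpha'+\alpha+1$. For $\beta$ large, the total probability is $O(l^{-\alpha-1})\le l^{-\alpha}$. ∎

## 6. Linear images are virtually solvable

Throughout this section, $k$ and $u\ge m$ are fixed. We use the following form of the Breuillard–Green–Tao theorem.

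**Lemma 8.** For every $\beta$ there is $J$ such that the following holds for large $l$. Let $\Lambda$ be a quotient of $F$ in which the image $\bar B_r$ of $B_r$ has at most $l^\beta$ elements. Then there are $H\trianglelefteq L\le\Lambda$ with $[\Lambda:L]\le J$, $H\subset\bar B_r$ and $L/H$ nilpotent.

*Proof.* By pigeonholing, $|\bar B_{5t}|\le C|\bar B_t|$ for some $\sqrt r\le t\le r/8$, where $C=C(\beta)$. By Ruzsa's covering lemma, $\bar B_{2t}$ is an $O(C)$-approximate group.

By [BGT, Theorem 1.6], there are $H\trianglelefteq L\le\Lambda$ such that $H\subset\bar B_{8t}$, the quotient $L/H$ is nilpotent, and $O_C(1)$ left cosets of $L$ cover $\bar B_{2t}$. This ball meets at least $\min(2t,[\Lambda:L])$ cosets, so the index is bounded. ∎

Call a group **$Q$-small** if it has a finite subnormal series whose factors are abelian or of order at most $Q$. This class is closed under subgroups, quotients and extensions.

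**Proposition 9.** There is $\gamma$ such that a.a.s. every degree $k$ linear image of $\Gamma$ is $l^\gamma$-small.

*Proof.* Put $Q=l^\gamma$. Let $\mathbf L$ be a linear algebraic group with at most $Q$ components. Let $\mathbf L^{\rm ad}$ be the adjoint group of $\mathbf L^\circ/\mathrm{Rad}\,\mathbf L^\circ$. The kernel of the conjugation map $\mathbf L\to\mathrm{Aut}(\mathbf L^{\rm ad})$ meets $\mathbf L^\circ$ in a solvable group, so the kernel is $Q$-small.

Suppose some degree $k$ image of $\Gamma$ over $K$ is not $Q$-small. Taking $\mathbf L=\mathrm{GL}_k$, we get a homomorphism $z:\Gamma\to\mathrm{Aut}(\mathbf G_K)=\mathbf A(K)$ whose image is not $Q$-small, with $\mathbf G$ adjoint semisimple. Choose such a $z$ with $g=\dim\mathbf G$ minimal. Then $0<g<k^2$, so there are finitely many possibilities for $\mathbf G$.

By Lemma 5 and Proposition 7, it suffices to show that for any given $\beta$, this $z$ satisfies $(*_\beta)$ once $\gamma$ is large enough.

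Let $H$ be as in $(*_\beta)$. Its normalizer $\mathbf L$ in $\mathbf A_K$ contains $z(F)$. It is cut out by polynomials of degree $O(l^\beta)$, so it has at most $Q$ components for large $\gamma$. By minimality $\dim\mathbf L^{\rm ad}\ge g$. Hence $H$ is normal in $\mathbf G_K$.

So $\mathbf G_K=H\times H'$, where both factors are adjoint and are normalized by $z(F)$. If $H\ne1$, then $z(F)$ embeds in $\mathrm{Aut}\,H\times\mathrm{Aut}\,H'$. Both projections are $Q$-small by minimality, a contradiction. Thus $H=1$.

Finally, if $|z(B_r)|\le l^\beta$, then Lemma 8 makes $z(F)$ a $\max(J!,l^\beta)$-small group. This is again a contradiction. ∎

We now need three theorems on linear groups.

- **Larsen–Pink** [LP, Theorem 0.2]. A finite group $\Lambda\le\mathrm{GL}_k(K)$ has normal subgroups $\Lambda_2\le\Lambda_1$ such that $[\Lambda:\Lambda_1]\le J_0(k)$, $\Lambda_2$ is solvable, and $\Lambda_1/\Lambda_2$ is a direct product of nonabelian simple groups.
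- **Kolchin–Mal'cev and Zassenhaus** [We, Chapter 3]. A solvable subgroup of $\mathrm{GL}_k(K)$ has a triangularizable subgroup of index bounded in terms of $k$. Its derived length is also bounded in terms of $k$.
- **Mal'cev** [We, Chapter 4]. A finitely generated subgroup of $\mathrm{GL}_k(K)$ is residually a finite linear group of degree $k$.

We regard representations of $\Gamma$ as representations of $F$.

**Proposition 10.** For every $\varepsilon>0$ there is a normal subgroup $N_0$ of finite index in $F$ with the following property. For large $l$, with probability at least $1-\varepsilon$, the group $\rho(N_0)$ is triangularizable for every degree $k$ representation $\rho$ of $\Gamma$.

*Proof.* First let $\Lambda$ be a finite degree $k$ image of $\Gamma$, and let $T$ be a simple factor of $\Lambda_1/\Lambda_2$. It has $j\le J_0$ conjugates. Conjugation on their product gives a homomorphism
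$$\psi:F\to\mathrm{Aut}(T^j)$$
that kills $R$. Its image $E$ contains $T^j$ with index at most $J_0$. By Proposition 9, we may assume $|T|\le l^\gamma$. We bound the probability that such a $\psi$ exists with $|T|>Q$, where $Q$ is a large constant.

Fix $T$, $j$ and a homomorphism $\psi$ with an image of this form. Since $|E|\le l^{O(1)}$, Lemma 8 gives $H\trianglelefteq L\le E$ with $[E:L]\le J$. If $Q\ge J!$, then $T^j$ acts trivially on $E/L$, so $T^j\le L$. Being perfect, $T^j$ lies in $H\subset\bar B_r$. So $E$ has diameter at most $r+J_0\le2r$.

If $Y\subset E$ and $|Y|\le|E|/2$, averaging gives $a\in E$ with $|aY\setminus Y|\ge|Y|/2$. Hence Lemma 2 applies with $M=|E|/2$ and $\eta=1/(4r)$. It gives
$$\mu_l(\ker\psi)\le9/|E|\le9/|T|^j.$$

Conjugation by $T^j$ acts freely on these homomorphisms and preserves their kernels. So the number of kernels is at most
$$|\mathrm{Aut}(T^j)|^m/|T|^j=O\big(|T|^{j(m-1)}|\mathrm{Out}\,T|^{mJ_0}\big).$$
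Since $u\ge m$, the probability that one of these kernels contains $R$, for some $T$ and $j$, is
$$O\Big(\sum_{|T|>Q}\frac{(\log|T|)^{mJ_0}}{|T|}\Big).$$
The series over all nonabelian simple groups converges. So this is less than $\varepsilon/2$ for large $Q$.

Outside these events, every factor $T$ in every finite degree $k$ image has order at most $Q$. Each $\Lambda_1$ has boundedly many generators, so it has boundedly many quotients of order at most $Q$. Therefore $[\Lambda:\Lambda_2]\le J_1$ for a constant $J_1$.

Let $N$ be the intersection of all subgroups of $F$ of index at most $J_1$. Its image in every finite degree $k$ representation of $\Gamma$ is solvable, of derived length bounded in terms of $k$. By Mal'cev's theorem, the same holds in every degree $k$ representation. By Kolchin–Mal'cev, we may take $N_0$ to be the intersection of all subgroups of $F$ of index at most a larger constant. ∎

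## 7. Solvable images and the proof of Theorem 2

For $N\trianglelefteq F$, write $\bar N$ for its image in $\Gamma$. The first assertion below is closely related to [Wi].

**Proposition 11.** Fix a normal subgroup $N$ of finite index in $F$. If $u\ge m$, then a.a.s. $|\bar N^{\rm ab}|\le l^C$. If $u\ge m+1$, then
$$\lim_{Q\to\infty}\limsup_{l\to\infty}\mathbb P(|\bar N^{\rm ab}|>Q)=0.$$

*Proof.* There are finitely many possibilities for $N\langle\langle R\rangle\rangle$. So it suffices to bound, for each fixed $N$, the probability that $R\subset N$ and the conclusion fails.

Put $G=F/N$ and $M=N^{\rm ab}\cong\mathbb Z^b$. Write $[w]\in M$ for the class of $w\in N$. When $R\subset N$, put $v=([w_1],\dots,[w_u])\in\mathbb Z^{bu}$. Then
$$\bar N^{\rm ab}=M\Big/\sum_i\mathbb ZG\,[w_i].$$

**The distribution of $v$.** The group $F/[N,N]$ has growth of degree $b$. By Varopoulos's theorem [VSC], its return probabilities at time $2t$ are $O(t^{-b/2})$. By Lemma 1, each of its elements has $\mu_l$-probability $O(l^{-b/2})$.

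Since $H^2(G,M\otimes\mathbb R)=0$, the group $F$ acts on $M\otimes\mathbb R$ by affine isometries, with $w\in N$ translating by $[w]$. Choose a point $o$ minimizing $\sum_{s\in S}\|so-o\|^2$. Then $o$ is the mean of the points $so$. So the numbers $E_j=\mathbb E_{\mu_j}\|wo-o\|^2$ satisfy
$$qE_{j+1}+E_{j-1}=(q+1)(E_j+E_1).$$
By induction $E_{j+1}-E_j\le2E_1$. Hence $\mu_l\{w\in N:\|[w]\|>t\sqrt l\}=O(t^{-2})$.

Consequently, if $\Sigma\subset\mathbb Z^{bu}$ has upper density $\delta$ in centred cubes, then for every $t\ge1$,
$$\limsup_{l\to\infty}\mathbb P(R\subset N,\ v\in\Sigma)\le C(t^{-2}+t^{bu}\delta).\tag{8}$$

**The order of the quotient.** The order of $\bar N^{\rm ab}$ is the greatest common divisor of the $b\times b$ minors of the matrix whose columns are the $G$-translates of the $[w_i]$. It is infinite if all these minors vanish. The minors are integer polynomials in $v$.

By Gaschütz's formula, $M\otimes\mathbb C\cong(\mathbb CG)^{m-1}\oplus\mathbb C$. So an irreducible representation of degree $a$ occurs with multiplicity $n'\le ma$. The $u$ vectors generate its isotypic component exactly when a $ua\times n'$ matrix of independent linear coordinates has rank $n'$. If $n'>0$, failure has codimension $ua-n'+1$. Thus the common complex zero set of the minors has codimension at least $u-m+1$.

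If $u\ge m$, some minor $P_1$ is a nonzero polynomial. Its zero set has density zero, and $|P_1(v)|\le l^C$. By (8), the first assertion follows.

If $u\ge m+1$, some integer combination $P_2$ of the minors is coprime to $P_1$ over $\mathbb Q$. We use the Ekedahl–Poonen sieve [P, Lemma 5.1]: the set of $v$ for which $P_1(v)$ and $P_2(v)$ have a common prime factor above $Q'$ has upper density tending to 0 as $Q'\to\infty$.

For each fixed prime $p$, the density of $\{v:p^a\mid P_1(v)\}$ tends to 0 as $a\to\infty$. Hence the upper density of the set where $\gcd(P_1(v),P_2(v))$ is zero or exceeds $Q$ tends to 0 as $Q\to\infty$. Apply (8). ∎

### Proof of Theorem 2(b)

Fix $\varepsilon>0$ and take $N_0$ from Proposition 10. Given $N_i$, use Proposition 11 to choose $Q_i$ such that $|\bar N_i^{\rm ab}|\le Q_i$ with probability at least $1-\varepsilon$ for large $l$. Put
$$N_{i+1}=[N_i,N_i]\,N_i^{Q_i!}.$$
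This is a fixed normal subgroup of finite index in $F$. On the event just described, $\bar N_{i+1}=[\bar N_i,\bar N_i]$.

A triangular group of degree $k$ has derived length at most $k$. So with probability at least $1-(k+1)\varepsilon$, every degree $k$ representation of $\Gamma$ kills $N_k$. Then $\omega_k(\Gamma)\le[F:N_k]$. ∎

### Proof of Theorem 2(a)

Fix $\varepsilon>0$ and take $N_0$ from Proposition 10. Work on the event of that proposition. By Proposition 11, we may also assume $|\bar N_0^{\rm ab}|\le l^C$.

**Reduction to cohomology.** Suppose $\rho(\Gamma)$ is infinite. The subgroup $\Gamma'=[\bar N_0,\bar N_0]$ has finite index, and $\rho(\Gamma')$ is an infinite finitely generated nilpotent group. Hence $H^1(\Gamma',\mathbb C)\ne0$. By Shapiro's lemma, $H^1(\Gamma,\pi)\ne0$ for some irreducible complex representation $\pi$ of $\Gamma/\Gamma'$.

As a representation of $F$, $\pi$ is a constituent of $\mathrm{Ind}_{N_0}^F\chi$ for a character $\chi$ of order at most $l^C$. Its restriction to $N_0$ is a sum of conjugates of $\chi$, and its degree $a$ is at most $[F:N_0]$. For a constant $\alpha$, there are at most $l^\alpha$ such representations of $F$, and each has $|\pi(F)|\le l^\alpha$.

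Let $n_0$ be a large constant, chosen below. If $\chi$ has order at most $n_0$, then $\pi$ is trivial on the fixed subgroup $N=[N_0,N_0]N_0^{n_0!}$. In that case $H^1(\Gamma,\pi)\ne0$ forces $\bar N^{\rm ab}$ to be infinite. By Proposition 11, this has probability $o(1)$.

It remains to show that for each fixed $\pi$ with $\chi$ of order greater than $n_0$,
$$\mathbb P\big(R\subset\ker\pi,\ H^1(\Gamma,\pi)\ne0\big)=O(l^{-\alpha-1}).\tag{9}$$

**A determinant.** Let $W$ be the space of $\pi$. Since $\pi$ is irreducible and nontrivial, $H^1(F,\pi)$ has dimension $h=(m-1)a$. Choose cocycles $\xi_1,\dots,\xi_h$ representing a basis, and put $\xi=(\xi_1,\dots,\xi_h)$. Then
$$z=(\xi,\pi):F\to\mathbf A=W^h\rtimes\pi(F)$$
is a homomorphism. Embed $\mathbf A$ in $\mathrm{SL}_{a+h+1}(\mathbb C)$ by block matrices, using the last diagonal entry to correct the determinant. Its components are affine subspaces, so $\deg\mathbf A\le l^\alpha$.

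On the event in (9), a nontrivial linear combination of the $\xi_i$ vanishes on $R$, because coboundaries vanish on $\ker\pi$. So the $h\times h$ matrix obtained by stacking $\xi(w_1),\dots,\xi(w_{m-1})$ is singular. If $z$ is $l^{\alpha+1}$-generic, then (4), applied to the determinant, gives (9). By Lemma 5, it suffices to verify $(*_\beta)$ for a certain $\beta$ that does not depend on $n_0$.

**Growth.** A subgroup $H$ as in $(*_\beta)$ is a proper $F$-invariant subspace of $W^h$. By Schur's lemma, it is killed by a nonzero map $(v_i)\mapsto\sum\lambda_iv_i$ from $W^h$ to $W$.

The cocycle $\sum\lambda_i\xi_i$ is not a coboundary. Neither is its restriction to the finite-index subgroup $N_0$. So its component $\xi'$ along some conjugate $\chi'$ of $\chi$ is not a coboundary. The maps
$$x\mapsto\chi'(w)x+\xi'(w)\qquad(w\in N_0)$$
therefore define an action of $N_0$ on $\mathbb C$ without a fixed point. This action factors through $z(N_0)H/H$. Since $\chi'\ne1$, its image is nonabelian.

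Fix a finite generating set of $N_0$. The commutator of some two generators acts as translation by a number $\tau\ne0$. Put $b=10\beta+1$. If $n_0$ is large enough, some generator has as its multiplier a root of unity $\zeta$ of degree at least $b$ over $\mathbb Q$.

The translations by $\tau\sum_{i<b}j_i\zeta^i$, with integers $0\le j_i\le cr$, are distinct. For a small constant $c>0$, they are all realized by elements of $B_r\cap N_0$. So $z(B_r)$ meets at least $(cr)^b>l^\beta$ cosets of $H$.

This proves $(*_\beta)$ and hence (9). Summing (9) over $\pi$ and letting $\varepsilon\to0$ proves (a). ∎

### Proof of Theorem 2(c) and sharpness

For the upper bound, we may assume $u\ge2m+2$ by enlarging $C$. By (b), it suffices to bound the probability of a quotient of order in $[3,Q]$ for each fixed $Q$, with a bound independent of $Q$. Use the family $\mathcal H$ of Section 3 together with (2). As in (3), the upper limit of this probability is at most
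$$\sum_{j\ge3}j^{2m}\min(1/2,2/j)^u\le C2^{-u}.$$

For the lower bound, send every generator to $\sqrt{-1}\in\mathrm{GL}_1(\mathbb C)$. By (2), along even $l$ this homomorphism kills $R$ with probability tending to $2^{-u}$.

If $u<m$, then $\Gamma$ maps onto $\mathbb Z$, which embeds in $\mathrm{GL}_1(\mathbb C)$. So (a) and (b) both fail.

If $u=m$, the order of $\Gamma^{\rm ab}$ is the absolute determinant of the exponent-sum matrix, or is infinite. Integer matrices with bounded determinant have density zero. By (8) with $N=F$, we get $|\Gamma^{\rm ab}|\to\infty$ in probability. Since $\omega_1(\Gamma)\ge|\Gamma^{\rm ab}|^{1/m}$, statement (b) fails. ∎
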